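\documentclass[12pt]{amsart}

\usepackage{amsmath,amsfonts,amssymb}
\usepackage[T1]{fontenc}

\newtheorem{thmA}{Theorem}
\renewcommand{\thethmA}{\Alph{thmA}}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}

\def\R{\mathbb R}
\def\Z{\mathbb Z}
\def\HH{\mathbb H}
\def\E{\mathbb E}
\def\PP{\mathbb P}
\def\g{\mathfrak g}
\def\e{\mathfrak e}
\def\kk{\mathfrak k}
\def\m{\mathfrak m}
\def\n{\mathfrak n}
\def\s{\mathfrak s}
\def\jj{\mathfrak j}
\def\eps{\varepsilon}
\def\Ad{{\rm Ad}}
\def\ad{{\rm ad}}
\def\Heis{{\rm Heis}}

\begin{document}

\title[Solvable groups and mapping class groups]
{Coarse embeddings of solvable groups in mapping class groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine which connected solvable Lie groups, and hence which polycyclic groups, embed coarsely in a mapping class group. They are the ones that embed coarsely in a finite product of free groups, and they are characterized by two commutation conditions on weight spaces. The answer is the same for regular maps. We also determine which of these groups map regularly to some $\HH^p\times\R^q$; Hume, Mackay and Tessera did this for unimodular groups, and their criterion turns out to fail in general. Finally, if a finitely generated amenable group maps regularly to a mapping class group or to a product of hyperbolic groups, then its centre has subexponential relative growth.
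\end{abstract}

\maketitle

\section{Introduction}

The subject of this article is the following question: which solvable groups can be found inside a mapping class group if one asks only for a coarse embedding, rather than an injective homomorphism?

Let $G$ be a finitely generated group with a word metric, or a connected Lie group with a left-invariant Riemannian metric, and let $\Lambda$ be a finitely generated group. A coarsely Lipschitz map $f:G\to\Lambda$ is a {\em coarse embedding} if $d(f(x),f(y))\to\infty$ as $d(x,y)\to\infty$. It is {\em regular} \cite{BST} if the preimage of each point is covered by a uniformly bounded number of unit balls. Coarse embeddings are regular. The existence of either kind of map depends only on the quasi-isometry types of $G$ and $\Lambda$.

Solvable subgroups of mapping class groups are virtually abelian \cite{BLM}, but coarse embeddings are plentiful. Every finite product of free groups $F_2\times\dots\times F_2$ lies in a mapping class group, and every hyperbolic space $\HH^p$ embeds quasi-isometrically in such a product \cite{BDS}. In this way one obtains coarse embeddings of all finitely generated nilpotent groups and of ${\rm Sol}\subset\HH^2\times\HH^2$. Cornulier and Valette \cite{CV} give further examples, among them groups of the form $\R^n\rtimes\Z$.

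The familiar obstructions say little when the surface is allowed to vary. Those of Hume and Sisto \cite{HS} concern a single hyperbolic group. Asymptotic dimension, and the recent work of Hagen and Sisto \cite{HaS} on products of trees, bound the complexity of the target from below. Hume, Mackay and Tessera \cite{HMT} showed that all polycyclic groups of exponential growth have Poincar\'e profiles $r/\log r$, so these invariants do not distinguish any of them from Sol.

To state the answer, recall that a simply connected Lie group is {\em triangulable} if it is isomorphic to a closed group of real upper triangular matrices. Every connected Lie group is quasi-isometric to a triangulable one \cite{Cor}. So is every polycyclic group, since it is virtually a uniform lattice in a connected solvable Lie group \cite{Rag}. Let $\g$ be the Lie algebra of a triangulable group and let $\g_0$ be a Cartan subalgebra. Then
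$$\g=\g_0\oplus\bigoplus_{\alpha\in W}\g_\alpha ,$$
where $W$ is a finite set of non-zero linear forms on $\g_0$ and the $\g_\alpha$ are the generalized weight spaces. We consider two conditions.
\begin{enumerate}
\item[(C1)] $[\g_\alpha,\g_\beta]=0$ whenever $\alpha,\beta\in W$ are not positive multiples of each other.
\item[(C2)] $[\ker\alpha,\g_\alpha]=0$ for every $\alpha\in W$.
\end{enumerate}
A {\em Heintze group} is a semidirect product $N\rtimes\R$ in which $N$ is a simply connected nilpotent Lie group and $\R$ acts through a derivation whose eigenvalues have positive real part.

\begin{thmA}\label{t:A}
For a triangulable group $G$ the following are equivalent.
\begin{enumerate}
\item $G$ admits a regular map to the mapping class group of some closed orientable surface, possibly with punctures.
\item $G$ admits a regular map to a finitely generated group that embeds quasi-isometrically in a finite product of Gromov-hyperbolic spaces.
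\item $\g$ satisfies {\rm(C1)} and {\rm(C2)}.
\item $G$ is a closed subgroup of the direct product of a simply connected nilpotent Lie group and finitely many Heintze groups.
\item $G$ embeds coarsely in a finite product of copies of $F_2$.
\end{enumerate}
\end{thmA}

For example, let $M=\left(\begin{smallmatrix}2&1\\1&1\end{smallmatrix}\right)$. A polycyclic group $\Heis(\Z)\rtimes\Z$, where $\Z$ acts by $M$ on the abelianisation of the Heisenberg group, is excluded by (C1). The metabelian group $\Z^4\rtimes\Z^2$, where the generators act by the block matrices $\left(\begin{smallmatrix}M&0\\0&M\end{smallmatrix}\right)$ and $\left(\begin{smallmatrix}I&I\\0&I\end{smallmatrix}\right)$, satisfies (C1) but is excluded by (C2).

Hume, Mackay and Tessera proved that a {\em unimodular} connected Lie group maps regularly to some $\HH^p\times\R^q$ if and only if it is what they call algebraically thin \cite[\S1.2]{HMT}. They observed that certain non-unimodular groups also admit such maps, because they are closed subgroups of the product of a nilpotent group and a Heintze group. We shall see that there are no other triangulable examples.

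\begin{thmA}\label{t:B}
A triangulable group admits a regular map to $\HH^p\times\R^q$, for some $p$ and $q$, if and only if it satisfies {\rm(C2)} and the elements of $W$ are all positive multiples of each other. In that case it admits a coarse embedding in such a space.
\end{thmA}

The smallest case left open in \cite{HMT} is the group $\Heis_3\rtimes_{(1,0,1)}\R$, that is, $\R^2\rtimes\R^2$ with $(t,s)$ acting by $e^t\left(\begin{smallmatrix}1&s\\0&1\end{smallmatrix}\right)$. It is algebraically thin but violates (C2). Thus it has no regular map to any $\HH^p\times\R^q$, or even to a product of hyperbolic groups. We do not decide the related question from \cite{HMT} of whether its separation profile is bounded by $r^c$ for some $c<1$.

One of the obstructions that we use needs no Lie theory and applies to all amenable groups.

\begin{thmA}\label{t:C}
Let $G$ be a finitely generated amenable group with centre $Z$, and let $B(R)$ be the ball of radius $R$ about $1\in G$. If $G$ admits a regular map to a mapping class group, or to any group as in Theorem \ref{t:A}(2), then
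$$\lim_{R\to\infty}\frac1R\log|Z\cap B(R)|=0 .$$
\end{thmA}

This excludes, for instance, the group $\Heis(\mathbb F_p[t,t^{-1}])\rtimes\Z$ in which $\Z$ multiplies the two off-centre coordinates by $t$ and $t^{-1}$. That group is (locally finite)-by-cyclic, so it has asymptotic dimension $1$. Every group of finite asymptotic dimension embeds coarsely in a finite product of trees \cite{Dra}, and we see that the valence of the trees cannot in general be bounded.

The proofs rest on a classical principle: whatever commutes with a hyperbolic isometry must preserve its axes (cf.~\cite[Chap.~II.6]{BH}). A regular map provides no isometries, but amenability allows one to replace it by an invariant {\em random} hyperbolic pseudo-metric on $G$, one for each factor of the target. This passage from coarse to measured geometry follows Shalom \cite{Sha}. The subadditive ergodic theorem then supplies axes; it plays the role that coarse differentiation has in \cite{EFW,EMR}. Elements that preserve an axis stay near a line, and elements that preserve three points at infinity stay near a point. We shall exhibit exponentially large sets that are compressed in one of these ways, or shrink sublinearly, in every factor. This is impossible when the target has at most exponential growth.

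Section \ref{s:crit} contains the general criteria. Theorem \ref{t:C} is proved in Section \ref{s:C}, and Theorems \ref{t:A} and \ref{t:B} in Sections \ref{s:lie} to \ref{s:B}.

\section{Criteria for compression}\label{s:crit}

We write $(x|y)_o=\frac12\big(d(o,x)+d(o,y)-d(x,y)\big)$. A pseudo-metric space $X$ is {\em $\delta$-hyperbolic} if
$$(x|z)_o\ge\min\{(x|y)_o,(y|z)_o\}-\delta$$
for all $o,x,y,z\in X$. We do not assume that $X$ is geodesic. For $\xi,\eta$ in the Gromov boundary $\partial X$, the product $(\xi|\eta)_o$ is the infimum of $\liminf_k(x_k|y_k)_o$ over all sequences $x_k\to\xi$ and $y_k\to\eta$. It is finite if and only if $\xi\ne\eta$, and for any such sequences
\begin{equation}\label{e:bdry}
(\xi|\eta)_o\le\limsup_k\,(x_k|y_k)_o\le(\xi|\eta)_o+2\delta ;
\end{equation}
see \cite[\S2.2]{BuS}. The following estimates are standard.

\begin{lemma}\label{l:geom}
Let $X$ be $\delta$-hyperbolic and let $x,x'\in X$.
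\begin{enumerate}
\item If $u,u'\in X$ satisfy $(u|u')_x\le T$ and $(u|u')_{x'}\le T$, then
$$d(x,x')\le|d(u,x)-d(u,x')|+2T+2\delta .$$
\item If $\xi_1,\xi_2,\xi_3\in\partial X$ satisfy $(\xi_i|\xi_j)_x\le T$ and $(\xi_i|\xi_j)_{x'}\le T$ for all $i\ne j$, then $d(x,x')\le5T+12\delta$.
\end{enumerate}
\end{lemma}

\begin{proof}
Hyperbolicity is equivalent to the inequality
$$d(x,x')+d(u,u')\le\max\{d(x,u)+d(x',u'),\,d(x',u)+d(x,u')\}+2\delta .$$
To obtain (1), substitute $d(y,u')=d(u,u')-d(u,y)+2(u|u')_y$ for $y=x,x'$. For any $u_1,u_2,u_3,y\in X$ we have
$$d(u_1,y)=(u_2|u_3)_{u_1}+(u_1|u_2)_y+(u_1|u_3)_y-(u_2|u_3)_y .$$
So if the products $(u_i|u_j)$ with $i\ne j$ are at most $T'$ at both $x$ and $x'$, then $|d(u_1,x)-d(u_1,x')|\le3T'$, and (1) gives $d(x,x')\le5T'+2\delta$. Letting $u_i\to\xi_i$ and using \eqref{e:bdry} yields (2).
\end{proof}

The next lemma is a two-sided form of a familiar fact about paths that escape at linear speed; cf.~\cite{Kai}.

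\begin{lemma}\label{l:axis}
Let $(p_k)_{k\in\Z}$ be a random sequence in a random $\delta$-hyperbolic space, with $d(p_k,p_{k+1})$ bounded by a constant. Suppose that the law of the array $\big(d(p_j,p_k)\big)_{j,k}$ is invariant under $(j,k)\mapsto(j+1,k+1)$. Then the {\em speed}
$$v=\lim_{k\to\pm\infty}d(p_0,p_k)/|k|$$
exists almost surely and in $L^1$. Almost surely on the event $\{v>0\}$, the sequences $(p_k)_{k\ge0}$ and $(p_{-k})_{k\ge0}$ converge to two distinct boundary points.
\end{lemma}

\begin{proof}
By Kingman's subadditive ergodic theorem \cite{Kin}, the forward and backward limits exist almost surely and in $L^1$, and they are shift-invariant. Call the forward limit $v$. By stationarity, $d(p_{-k},p_0)/k$ and $d(p_{-k},p_k)/2k$ also tend to $v$ in $L^1$. Thus the two limits agree. Moreover, basing all products at $p_0$, we have $(p_{-k}|p_k)/k\to0$ in $L^1$, hence almost surely along a subsequence.

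Suppose $v>0$. Then $(p_k|p_{k+1})\ge vk-o(k)$. Repeated bisection gives
$$(p_k|p_l)\ge\min_{k\le j<l}(p_j|p_{j+1})-\delta\lceil\log_2(l-k)\rceil ,$$
so $(p_k|p_l)\ge3vk/4$ when $k$ is large and $k\le l\le2k$. It follows that $(p_k|p_l)\ge vk/2$ when $k$ is large and $l\ge k$ is arbitrary. Indeed, for $l>2k$ one argues by downward induction on $k$, using $(p_k|p_l)\ge\min\{(p_k|p_{2k}),(p_{2k}|p_l)\}-\delta$.

Thus $(p_k)$ converges to a boundary point, and likewise $(p_{-k})$. If the limits were equal, then $(p_{-l}|p_l)\to\infty$, and we would have $(p_{-k}|p_k)\ge vk/2-2\delta$ for all large $k$. This contradicts the first paragraph.
\end{proof}

Note that if $v>0$ and $d(p_k,q_k)=o(k)$ as $k\to+\infty$, then $(p_k|q_k)\to\infty$, so $(q_k)$ has the same limit as $(p_k)$.

For the rest of this section, $G$ is either a finitely generated amenable group or a connected solvable Lie group, and $|g|$ is the distance from $1$ to $g$. The group acts on the set of pseudo-metrics on $G$ by $(g^{-1}d)(x,y)=d(gx,gy)$.

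\begin{proposition}\label{p:omega}
Suppose that $G$ admits a regular map to a finitely generated group $\Lambda$ that embeds quasi-isometrically in a product $Y_1\times\dots\times Y_m$ of hyperbolic spaces. Then there is a compact metrizable space $\Omega$ of $m$-tuples $\omega=(d_1,\dots,d_m)$ of pseudo-metrics on $G$, on which $G$ acts continuously and preserves a probability measure $\PP$. Moreover there are constants $\delta,L,C$ such that for every $\omega\in\Omega$:
\begin{enumerate}
\item each $d_i$ is $\delta$-hyperbolic;
\item $d_i(x,xg)\le L|g|$ for all $x,g\in G$;
\item every finite subset of $G$ that has diameter at most $r$ in all of the $d_i$ is covered by at most $Ce^{Cr}$ unit balls of $G$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $(f_1,\dots,f_m):G\to\prod Y_i$ be the composite map. If $G$ is discrete, it is Lipschitz. If $G$ is a Lie group, replace each $Y_i$ by its injective hull, which is again hyperbolic \cite[Prop.~1.3]{Lang}. The restriction of $f_i$ to a maximal $1$-separated subset of $G$ is Lipschitz, and it extends to a Lipschitz map from $G$ to the hull. The extension is at bounded distance from $f_i$, and we use it instead.

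The tuple $\omega_0$ of pseudo-metrics $d(f_i(x),f_i(y))$ satisfies (1) and (2). It satisfies (3) because the map to $\Lambda$ is regular and $\Lambda$ has at most exponential growth. Let $\Omega$ be the closure of $G\omega_0$ in the topology of locally uniform convergence on $G\times G$. By (2) and the Arzel\`a--Ascoli theorem, $\Omega$ is compact and metrizable, and the action on it is continuous. The three properties pass to the closure, after enlarging $C$. An invariant probability measure exists because $G$ is amenable.
\end{proof}

We regard each $d_i$ as a random pseudo-metric and write $\E$ for expectation. If $E\subset\Omega$ is invariant up to null sets, then $\ell(g)=\E[1_E\,d_i(1,g)]$ is a {\em length function}: $\ell(g^{-1})=\ell(g)$ and $\ell(gh)\le\ell(g)+\ell(h)$. A family of random variables $(r_j)$ is {\em tight on $E$} if $\sup_j\PP(E\cap\{r_j>T\})\to0$ as $T\to\infty$.

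Let $R_n\to\infty$, and let $Z_n\subset G$ be non-empty finite sets with $|z|\le R_n$ for all $z\in Z_n$.

\begin{definition}
Let $d$ be one of the $d_i$. Write $u_n(\eps,N)$ for the least proportion of $Z_n$ that is left uncovered by $N$ sets of $d$-diameter at most $\eps R_n$; this is a Borel function on $\Omega$. We say that $d$ {\em compresses} $(Z_n)$ {\em on} an event $E$ if for every $\eps>0$ there exists $N$ such that $\E[1_E\,u_n(\eps,N)]\le\eps$ for all large $n$.
\end{definition}

If $d$ compresses $(Z_n)$ on each of finitely many events, then it does so on their union.

\begin{proposition}\label{p:count}
Suppose that $|Z_n|\ge e^{cR_n}$ for some $c>0$, and that there is a uniform bound on the number of points of $Z_n$ in a unit ball of $G$. Then it is impossible for all of $d_1,\dots,d_m$ to compress $(Z_n)$ on $\Omega$.
\end{proposition}

\begin{proof}
Suppose that they do. Fix $\eps>0$ with $m\eps\le1/2$ and $C\eps<c$, and choose $N$ that works for every $d_i$. For each large $n$ there is a point of $\Omega$ at which the $m$ uncovered proportions add up to at most $1/2$. Taking intersections, we cover half of $Z_n$ by $N^m$ sets that have diameter at most $\eps R_n$ in all of the $d_i$. Proposition \ref{p:omega}(3) now gives $|Z_n|=O(e^{C\eps R_n})$, a contradiction.
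\end{proof}

\begin{lemma}\label{l:compress}
Each of the following conditions implies that $d$ compresses $(Z_n)$ on $E$.
\begin{enumerate}
\item The average of $\E[1_E\,d(1,z)]$ over $z\in Z_n$ is $o(R_n)$.
\item There are random variables $r(z)$, indexed by $z\in\bigcup Z_n$ and tight on $E$, with the following property. Almost surely on $E$, there exist $\xi,\eta_1,\eta_2\in\partial(G,d)$ such that $\min_j(\xi|\eta_j)_z\le r(z)$ for every $z\in\bigcup Z_n$.
\end{enumerate}
In {\rm(2)} we allow $\eta_1=\eta_2$, and the $r(z)$ may be defined on the product of $\Omega$ with another probability space.
\end{lemma}

\begin{proof}
In case (1), use the $d$-ball of radius $\eps R_n/2$ about $1$ and Markov's inequality.

In case (2), choose $T$ so that $\PP(E\cap\{r(z)>T\})\le\eps$ for all $z$. It suffices to cover each of the two finite sets $F_j=\{z\in Z_n:(\xi|\eta_j)_z\le T\}$. By \eqref{e:bdry} there are $u,u'\in G$ with $(u|u')_z\le T+2\delta+1$ for all $z\in F_j$. The numbers $d(u,z)$ lie in an interval of length $2LR_n$, which we divide into $\lceil4L/\eps\rceil$ intervals of length at most $\eps R_n/2$. By Lemma \ref{l:geom}(1), the corresponding subsets of $F_j$ have diameter at most $\eps R_n/2+2T+6\delta+2$. This is less than $\eps R_n$ when $n$ is large.
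\end{proof}

\section{Centres, axes and Theorem C}\label{s:C}

Bestvina, Bromberg and Fujiwara proved that every mapping class group embeds quasi-isometrically in a finite product of hyperbolic spaces \cite[Thm.~C]{BBF}. So under either hypothesis of Theorem \ref{t:C} we have the space $\Omega$ of Proposition \ref{p:omega}.

Suppose that the conclusion fails. Then there are $c>0$ and integers $R_n\to\infty$ such that $Z_n=Z\cap B(R_n)$ has at least $e^{cR_n}$ elements. Let $S=B(1)$, and for each $z\in Z_n$ fix a word of length exactly $R_n$ over $S$ that represents $z$. Choose $z\in Z_n$ uniformly at random, repeat its word periodically, and shift the result by a uniformly random amount modulo $R_n$. This defines a shift-invariant probability measure $\nu_n$ on $S^\Z$. After passing to a subsequence, the $\nu_n$ converge weakly to a shift-invariant measure $\nu$.

Let $d$ be any one of the $d_i$. In view of Proposition \ref{p:count}, it suffices to prove that $d$ compresses $(Z_n)$ on $\Omega$.

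A sequence $w\in S^\Z$ determines a path in $G$, with $p_0(w)=1$ and $p_{k+1}(w)=p_k(w)w_k$. If $\sigma$ is the shift, then the map $(w,\omega)\mapsto(\sigma w,w_0^{-1}\omega)$ preserves $\nu\times\PP$. Hence Lemma \ref{l:axis} applies to this path. Let $v(w,\omega)$ be its speed; then $v(w,g^{-1}\omega)$ is the speed of the translate $(gp_k(w))_k$. Consider the invariant event
$$E=\{\omega:\ v(w,g^{-1}\omega)=0\text{ for all $g\in G$ and $\nu$-almost all }w\}.$$

\subsection{Zero speed}
The length function $\ell(g)=\E[1_E\,d(1,g)]$ satisfies $\int\ell(p_k)\,d\nu=o(k)$. Fix $k$ and cut the word of each $z\in Z_n$ at the positions congruent to $j$ modulo $k$. This gives subwords of length $k$ and at most two shorter ones. Averaging the triangle inequality over $j$ and $z$, we get
$$\frac1{|Z_n|}\sum_{z\in Z_n}\ell(z)\le2Lk+\frac{R_n}k\int\ell(p_k)\,d\nu_n .$$
Divide by $R_n$, let $n\to\infty$, and then let $k\to\infty$. By Lemma \ref{l:compress}(1), $d$ compresses $(Z_n)$ on $E$.

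\subsection{Positive speed}
Let $w^1,w^2,\dots$ be independent samples from $\nu$, independent of $\omega$. Almost surely on $\Omega\smallsetminus E$, there is a pair $(g,j)$ for which the path $q_k=gp_k(w^j)$ has positive speed. Take the first such pair in a fixed enumeration of $G\times\mathbb N$. By Lemma \ref{l:axis} the path has distinct endpoints $\xi,\eta$, so
$$r(\omega)=\limsup_k\,(q_k|q_{-k})_1$$
is finite. (We suppress the dependence on the $w^j$.)

Let $z$ be central. For every $x\in G$ we have $d(x,zx)=d(x,xz)\le L|z|$, so translating a path by $z$ changes neither its speed nor its endpoints. Replacing $\omega$ by $z^{-1}\omega$ therefore does not change the chosen pair $(g,j)$, and
$$(\xi|\eta)_z\le\limsup_k\,(zq_k|zq_{-k})_z=r(z^{-1}\omega).$$
The variables $r(z^{-1}\omega)$ all have the same law on $\Omega\smallsetminus E$, so they are tight there. By Lemma \ref{l:compress}(2), $d$ compresses $(Z_n)$ on $\Omega\smallsetminus E$. This proves Theorem \ref{t:C}.\hfill$\square$

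\section{Some Lie theory}\label{s:lie}

From now on $G$ is triangulable. We use the following standard facts. The exponential map is a diffeomorphism, and connected subgroups are closed and simply connected. The ideal $[\g,\g]$ is nilpotent and contains $\g_\alpha$ for all $\alpha\in W$. Every non-zero ideal of $\g$ contains a one-dimensional ideal of $\g$. The algebra $\g_0$ is nilpotent, each weight vanishes on $[\g_0,\g_0]$, and $[\g_\alpha,\g_\beta]\subset\g_{\alpha+\beta}$.

Let $\e$ be the subalgebra generated by the $\g_\alpha$ with $\alpha\in W$. It is a nilpotent ideal and $\g=\g_0+\e$. If $\R\zeta$ is a one-dimensional ideal, then $\e$ centralizes $\zeta$, and $\g_0$ acts on $\zeta$ by some $\gamma\in W\cup\{0\}$. We call $\gamma$ the weight of $\zeta$.

\begin{lemma}\label{l:zeta}
If {\rm(C1)} or {\rm(C2)} fails, then $\g$ has a one-dimensional ideal $\R\zeta\subset\e$ with the following property. Either its weight $\gamma$ is zero, or else there are a nilpotent subalgebra $\m\subset\ker\gamma+\e$ and a subspace $\s\subset\m$ such that
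\begin{enumerate}
\item $\zeta$ lies in the ideal of $\m$ generated by $\s$, and
\item $\s=\ker\gamma$, or $\s=\g_\beta$ for some $\beta\in W$ that is not a positive multiple of $\gamma$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that (C1) fails for $\alpha,\beta$. The ideal of $\e$ generated by $[\g_\alpha,\g_\beta]$ is non-zero and is normalized by $\g_0$, so it is an ideal of $\g$. Choose $\R\zeta$ inside it. If $\gamma\ne0$, then one of $\alpha,\beta$, say $\beta$, is not a positive multiple of $\gamma$. Take $\m=\e$ and $\s=\g_\beta$.

Now suppose that (C1) holds and that (C2) fails for $\alpha$. Let $\n$ be the sum of the weight spaces of the positive multiples of $\alpha$. The ideal of $\n$ generated by $[\ker\alpha,\g_\alpha]$ is non-zero, is normalized by $\g_0$, and is centralized by the remaining weight spaces. So it is an ideal of $\g$, and we choose $\R\zeta$ inside it. Then $\gamma$ is a positive multiple of $\alpha$, so $\ker\gamma=\ker\alpha$. Take $\s=\ker\alpha$ and $\m=\ker\alpha+\n$. In a triangular form for the adjoint representation of $\m$, the diagonal entries vanish on both $\ker\alpha$ and $\n$, so $\m$ is nilpotent.
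\end{proof}

\begin{lemma}\label{l:bg}
Let $\m\subset\g$ be a nilpotent subalgebra, and let $\zeta$ lie in the ideal of $\m$ generated by a subset $\s$. Then there are $X_1,\dots,X_q\in\s$, elements $n_1,\dots,n_q\in\exp\m$ and real polynomials $P_1,\dots,P_q$ such that
$$\exp(t\zeta)=\prod_{j=1}^q n_j\exp\big(P_j(t)X_j\big)n_j^{-1}\qquad\text{for all }t\in\R .$$
\end{lemma}

\begin{proof}
The ideal in question is spanned by the vectors $\Ad(n)X$ with $n\in\exp\m$ and $X\in\s$. So it suffices to prove the following. If a nilpotent Lie algebra $\jj$ is spanned by a set $\mathcal Y$, and $c(t)$ is a polynomial curve in $\jj$, then $\exp c(t)$ is a finite product of terms $\exp(P(t)Y)$ with $Y\in\mathcal Y$ and $P$ polynomial.

We induct on the nilpotency class $s$. Let $\jj_s$ be the last non-zero term of the lower central series. By the inductive hypothesis for $\jj/\jj_s$ and the Baker--Campbell--Hausdorff formula, we may assume that $c(t)$ lies in $\jj_s$. This subspace is central and is spanned by the brackets $[Y_1,[Y_2,\dots,Y_s]]$ with $Y_i\in\mathcal Y$. Finally, $\exp\big(P(t)[Y_1,[Y_2,\dots,Y_s]]\big)$ is the corresponding iterated commutator of the elements $\exp(P(t)Y_1),\exp Y_2,\dots,\exp Y_s$.
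\end{proof}

Call $A\in\g_0$ {\em generic} if $\beta(A)\ne0$ for all $\beta\in W$.

\begin{lemma}\label{l:est}
Let $A$ be generic and let $a=\exp A$.
\begin{enumerate}
\item If $g\in\exp\g_0$, then $|a^{-k}ga^k|=o(|k|)$ as $k\to\pm\infty$.
\item If $g\in\exp\g_\beta$, then $a^{-k}ga^k\to1$ as $k\to+\infty$ when $\beta(A)>0$, and as $k\to-\infty$ when $\beta(A)<0$.
\item If $\zeta\in\e$, then $|\exp(t\zeta)|=O(\log t)$ as $t\to\infty$. If $\ell\le L|\cdot|$ is a length function with $\ell(a^k)=o(k)$, then $\ell(\exp(t\zeta))=o(\log t)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), write $\g_0=V_1\oplus\dots\oplus V_s$, where $V_j\oplus\dots\oplus V_s$ is the $j$-th term of the lower central series. By Guivarc'h's estimate \cite{Gui}, if $Y_j\in V_j$ then the length of $\exp(\sum Y_j)$ is $O(1+\sum\|Y_j\|^{1/j})$. If $g=\exp X$, then the logarithm of $a^{-k}ga^k$ is $\sum_i(-k)^i(\ad A)^iX/i!$. Its component in $V_j$ is $O(|k|^{j-1})$, and (1) follows.

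Part (2) holds because the only eigenvalue of $\Ad(a)$ on $\g_\beta$ is $e^{\beta(A)}$. For the same reason, given $X\in\g_\beta$ we can write $\exp(\tau X)=a^kua^{-k}$ with $|u|\le1$ and $|k|=O(\log(2+|\tau|))$. Part (3) now follows from Lemma \ref{l:bg}, with $\m=\e$ and $\s=\bigcup_{\beta\in W}\g_\beta$.
\end{proof}

\section{Centralizers, tripods and Theorem A}\label{s:A}

The implication (1)$\Rightarrow$(2) is the theorem of Bestvina, Bromberg and Fujiwara quoted in Section \ref{s:C}. We prove (2)$\Rightarrow$(3)$\Rightarrow$(4)$\Rightarrow$(5)$\Rightarrow$(1).

\subsection{The conditions are necessary}
Assume (2), let $\Omega$ be as in Proposition \ref{p:omega}, and suppose that (C1) or (C2) fails. Take $\zeta$ and $\gamma$ from Lemma \ref{l:zeta} and write $z(t)=\exp(t\zeta)$. Let
$$Z_n=\{z(j):j\in\Z,\ 0\le j<2^n\}.$$
By Lemma \ref{l:est}(3) we may take $R_n$ to be a constant multiple of $n$. Since $t\mapsto z(t)$ is a proper homomorphism, there is a uniform bound on the number of points of $Z_n$ in a unit ball. So Proposition \ref{p:count} gives a contradiction once we show that each $d=d_i$ compresses $(Z_n)$ on $\Omega$.

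Choose a generic $A\in\g_0$, scaled so that $\gamma(A)=\log2$ if $\gamma\ne0$, and put $a=\exp A$. Thus $az(t)a^{-1}$ equals $z(2t)$ if $\gamma\ne0$, and $z(t)$ if $\gamma=0$. Lemma \ref{l:axis} applies to the path $(ga^k)_k$ for each $g\in G$. Let $v$ be the speed of $(a^k)_k$. Since
$$d(a^k,ga^k)\le L|a^{-k}ga^k| ,$$
and speed can be computed in either direction, Lemma \ref{l:est} shows that $v$ is almost surely invariant under each element of $\exp\g_0$ and of the sets $\exp\g_\beta$. These generate $G$, so $v$ is $G$-invariant.

The length function $\ell(g)=\E[1_{\{v=0\}}\,d(1,g)]$ satisfies $\ell(a^k)=o(k)$. By Lemmas \ref{l:est}(3) and \ref{l:compress}(1), $d$ compresses $(Z_n)$ on $\{v=0\}$.

On $\{v>0\}$, for each $h\in G$ the two limits
$$\xi^\pm(h)=\lim_{k\to+\infty}ha^{\pm k}\in\partial(G,d)$$
almost surely exist and are distinct. Paths that diverge sublinearly have the same limit. So for each $h$ and $t$, almost surely,
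\begin{equation}\label{e:plus}
\xi^+(z(t))=\xi^+(1),\qquad\xi^-(ha)=\xi^-(h),
\end{equation}
and, by Lemma \ref{l:est},
\begin{equation}\label{e:minus}
\xi^-(hg)=\xi^-(h)\quad\text{if $g\in\exp\g_0$, or if $g\in\exp\g_\beta$ with $\beta(A)<0$.}
\end{equation}
Let $V\subset\{v>0\}$ be the event that there are at least three distinct points among the $\xi^-(z(t))$ with $t\in\Z[\frac12]$.

On $\{v>0\}\smallsetminus V$, the paths $(z(j)a^k)_k$ have a common forward endpoint and at most two backward endpoints. The variables
$$r(z)=\limsup_k\,(za^k|za^{-k})_z$$
are finite on $\{v>0\}$ and all have the same law there. By Lemma \ref{l:compress}(2), $d$ compresses $(Z_n)$ on $\{v>0\}\smallsetminus V$.

It remains to consider $V$. If $\gamma=0$, then $\zeta\in\g_0$, so $V$ is null by \eqref{e:minus}. Assume therefore that $\gamma\ne0$. Put $\kk=\ker\gamma$ and $K=\exp\kk$, and let $G'=\exp(\kk+\e)$. The group $G'$ centralizes every $z(t)$.

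\begin{lemma}\label{l:inv}
The event $V$ is $G'$-invariant up to null sets.
\end{lemma}

\begin{proof}
By \eqref{e:plus} we have $\xi^-(az(t))=\xi^-(z(2t)a)=\xi^-(z(2t))$, so $V$ is invariant under $a$. For $g\in K$, equation \eqref{e:minus} gives $\xi^-(gz(t))=\xi^-(z(t)g)=\xi^-(z(t))$, so $V$ is invariant under $K$.

For the weight spaces we use Mautner's argument. The representation of $G$ on $L^2(\Omega)$ is continuous and $\varphi=1_V$ is fixed by $a$. If $g\in\exp\g_\beta$, then $\|g\varphi-\varphi\|=\|a^{-k}ga^k\varphi-\varphi\|$ for all $k$, and this is zero by Lemma \ref{l:est}(2). The stabilizer of $\varphi$ is thus a closed subgroup whose Lie algebra contains $\kk$ and every $\g_\beta$ with $\beta\in W$. Hence it contains $G'$.
\end{proof}

Call a subset $B\subset G'$ {\em small} if the family $\big(d(1,g)\big)_{g\in B}$ is tight on $V$. Compact sets are small. The product of two small sets is small, because $d(1,gh)\le d(1,g)+d(g,gh)$ and, by Lemma \ref{l:inv}, the variable $d(g,gh)$ has the same law on $V$ as $d(1,h)$.

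\begin{lemma}\label{l:small}
The group $K$ is small. So is $\exp\g_\beta$, for each $\beta\in W$ that is not a positive multiple of $\gamma$.
\end{lemma}

\begin{proof}
Enumerate the triples of elements of $\Z[\frac12]$. For $\omega\in V$, let $(t_1,t_2,t_3)$ be the first triple for which the points $\xi_i=\xi^-(z(t_i))$ are distinct, and put
$$\rho(\omega)=\max_{i\ne j}\ \limsup_k\,\big(z(t_i)a^{-k}\,\big|\,z(t_j)a^{-k}\big)_1<\infty .$$
Let $g$ be an element of $K$, or of $\exp\g_\beta$ with $\beta(A)<0$. It commutes with every $z(t)$, so \eqref{e:minus} gives $\xi^-(gz(t))=\xi^-(z(t))$ almost surely. Hence $g^{-1}\omega$ selects the same triple as $\omega$, and $(\xi_i|\xi_j)_g\le\rho(g^{-1}\omega)$ for $i\ne j$. By Lemma \ref{l:geom}(2),
$$d(1,g)\le5\max\{\rho(\omega),\rho(g^{-1}\omega)\}+12\delta$$
almost surely on $V$. Therefore
$$\PP\big(V\cap\{d(1,g)>5T+12\delta\}\big)\le2\,\PP\big(V\cap\{\rho>T\}\big),$$
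and the right-hand side is independent of $g$. So $K$ is small, and so is $\exp\g_\beta$ when $\beta(A)<0$.

If $\beta(A)>0$ and $\beta$ is not a positive multiple of $\gamma$, then it is not a multiple of $\gamma$ at all, since $\gamma(A)>0$. So $\beta$ does not vanish on $\kk$, and some element of $K$ contracts $\g_\beta$. It follows that $\exp\g_\beta\subset KBK$, where $B$ is the exponential of the closed unit ball in $\g_\beta$. Thus $\exp\g_\beta$ is small in this case too.
\end{proof}

Let $\s$ and $\m$ be as in Lemma \ref{l:zeta}. The set $\exp\s$ is small by Lemma \ref{l:small}, and $\exp\m\subset G'$. So Lemma \ref{l:bg} shows that $z(\R)$ lies in a finite product of small sets, and hence is small. Since $d(1,z)\le LR_n$ for $z\in Z_n$, we have
$$\E[1_V\,d(1,z)]\le T+LR_n\sup_{t\in\R}\PP\big(V\cap\{d(1,z(t))>T\}\big)$$
for every $T$. The supremum tends to $0$ as $T\to\infty$, so Lemma \ref{l:compress}(1) shows that $d$ compresses $(Z_n)$ on $V$.

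Thus each $d_i$ compresses $(Z_n)$ on $\Omega$, contrary to Proposition \ref{p:count}. This proves (2)$\Rightarrow$(3).

\subsection{The conditions are sufficient}\label{ss:suff}
Assume (C1) and (C2). Partition $W$ into classes $W_1,\dots,W_r$ of positively proportional weights. Let $\n_j=\bigoplus_{\alpha\in W_j}\g_\alpha$, and let $\kk_j\subset\g_0$ be the common kernel of the elements of $W_j$. By (C1), the $\n_j$ are commuting ideals, and $\e$ is their direct sum. By (C2),
$$\mathfrak i_j=\kk_j\oplus\bigoplus_{l\ne j}\n_l$$
is an ideal as well. The quotient $\g/\mathfrak i_j\cong\n_j\rtimes\R$ is the Lie algebra of a triangulable Heintze group $H_j$. The quotient $\g/\e\cong\g_0$ is the Lie algebra of a simply connected nilpotent group $P$. As $\e\cap\mathfrak i_1\cap\dots\cap\mathfrak i_r=0$, the algebra $\g$ embeds in that of the triangulable group $P\times H_1\times\dots\times H_r$. So $G$ is a closed subgroup of this product, which is (4).

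Assume (4). The inclusion of a closed connected subgroup is a coarse embedding, so for (5) it suffices to treat the factors separately. A net in a nilpotent Lie group is doubling, and therefore embeds coarsely in some $\R^q$ by Assouad's theorem \cite{Ass}. A Heintze group has a left-invariant metric of negative curvature \cite{Hei}, so it embeds quasi-isometrically in some $\HH^p$ by the theorem of Bonk and Schramm \cite{BoS}. In turn, $\HH^p$ embeds quasi-isometrically in a finite product of binary trees \cite{BDS}. This gives (5).

Finally, a closed surface of genus $k\ge2$ contains $k$ disjoint one-holed tori. In each of them take the squares of the Dehn twists in two curves that meet once. The action on homology shows that these elements generate a copy of $F_2^{\,k}$. So (5) implies (1), and Theorem \ref{t:A} is proved.\hfill$\square$

\section{One hyperbolic factor and Theorem B}\label{s:B}

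Suppose that (C2) holds and that the weights are all positively proportional. Then (C1) is vacuous and $r\le1$ in Section \ref{ss:suff}, so the argument there gives a coarse embedding of $G$ in some $\HH^p\times\R^q$. This is the construction of \cite[\S1.2]{HMT}.

Conversely, suppose that $G$ maps regularly to $\HH^p\times\R^q$. This space is quasi-isometric to the product of a hyperbolic group with $\Z^q$, so (C1) and (C2) hold by Theorem \ref{t:A}. If $\alpha,\beta\in W$ were not positively proportional, there would be $A\in\g_0$ with $\alpha(A)=1$ and $\beta(A)=-b<0$. Choose eigenvectors of $\ad A$ in $\g_\alpha$ and $\g_\beta$. They commute, by (C1), so together with $A$ they span the Lie algebra of a closed subgroup $\R^2\rtimes_{(1,-b)}\R$ of $G$.

Hume, Mackay and Tessera proved that the separation profile of this subgroup grows like $r/\log r$, whereas that of $\HH^p\times\R^q$ is $O(r^c)$ for some $c<1$; see \cite[\S1.2]{HMT}. Separation profiles are monotone under regular maps \cite{BST}, so no such subgroup can exist. This proves Theorem \ref{t:B}.\hfill$\square$

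\begin{thebibliography}{HMT 2022}

\bibitem[As 1983]{Ass} P.~Assouad, {\em Plongements lipschitziens dans $\R^n$}, Bull. Soc. Math. France {\bf 111} (1983), 429--448.

\bibitem[BST 2012]{BST} I.~Benjamini, O.~Schramm and \'A.~Tim\'ar, {\em On the separation profile of infinite graphs}, Groups Geom. Dyn. {\bf 6} (2012), 639--658.

\bibitem[BBF 2015]{BBF} M.~Bestvina, K.~Bromberg and K.~Fujiwara, {\em Constructing group actions on quasi-trees and applications to mapping class groups}, Publ. Math. IH\'ES {\bf 122} (2015), 1--64.

\bibitem[BLM 1983]{BLM} J.S.~Birman, A.~Lubotzky and J.~McCarthy, {\em Abelian and solvable subgroups of the mapping class groups}, Duke Math. J. {\bf 50} (1983), 1107--1120.

\bibitem[BoS 2000]{BoS} M.~Bonk and O.~Schramm, {\em Embeddings of Gromov hyperbolic spaces}, Geom. Funct. Anal. {\bf 10} (2000), 266--306.

\bibitem[BH 1999]{BH} M.R.~Bridson and A.~Haefliger, ``Metric spaces of non-positive curvature'', Grundlehren Math. Wiss. {\bf 319}, Springer, Berlin, 1999.

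\bibitem[BDS 2007]{BDS} S.~Buyalo, A.~Dranishnikov and V.~Schroeder, {\em Embedding of hyperbolic groups into products of binary trees}, Invent. Math. {\bf 169} (2007), 153--192.

\bibitem[BuS 2007]{BuS} S.~Buyalo and V.~Schroeder, ``Elements of asymptotic geometry'', European Math. Soc., Z\"urich, 2007.

\bibitem[Cor 2008]{Cor} Y.~de Cornulier, {\em Dimension of asymptotic cones of Lie groups}, J. Topol. {\bf 1} (2008), 342--361.

\bibitem[CV 2015]{CV} Y.~Cornulier and A.~Valette, {\em On equivariant embeddings of generalized Baumslag--Solitar groups}, Geom. Dedicata {\bf 175} (2015), 385--401.

\bibitem[Dra 2003]{Dra} A.N.~Dranishnikov, {\em On hypersphericity of manifolds with finite asymptotic dimension}, Trans. Amer. Math. Soc. {\bf 355} (2003), 155--167.

\bibitem[EFW 2012]{EFW} A.~Eskin, D.~Fisher and K.~Whyte, {\em Coarse differentiation of quasi-isometries I: Spaces not quasi-isometric to Cayley graphs}, Ann. of Math. {\bf 176} (2012), 221--260.

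\bibitem[EMR 2017]{EMR} A.~Eskin, H.~Masur and K.~Rafi, {\em Large-scale rank of Teichm\"uller space}, Duke Math. J. {\bf 166} (2017), 1517--1572.

\bibitem[Gui 1973]{Gui} Y.~Guivarc'h, {\em Croissance polynomiale et p\'eriodes des fonctions harmoniques}, Bull. Soc. Math. France {\bf 101} (1973), 333--379.

\bibitem[HaS]{HaS} M.~Hagen and A.~Sisto, {\em Coarse embeddings of products of trees as quasi-isometry invariants}, preprint, arXiv:2607.08356.

\bibitem[Hei 1974]{Hei} E.~Heintze, {\em On homogeneous manifolds of negative curvature}, Math. Ann. {\bf 211} (1974), 23--34.

\bibitem[HMT 2022]{HMT} D.~Hume, J.M.~Mackay and R.~Tessera, {\em Poincar\'e profiles of Lie groups and a coarse geometric dichotomy}, Geom. Funct. Anal. {\bf 32} (2022), 1063--1133; arXiv:2011.02963.

\bibitem[HuS 2017]{HS} D.~Hume and A.~Sisto, {\em Groups with no coarse embeddings into hyperbolic groups}, New York J. Math. {\bf 23} (2017), 1657--1670.

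\bibitem[Kai 2000]{Kai} V.A.~Kaimanovich, {\em The Poisson formula for groups with hyperbolic properties}, Ann. of Math. {\bf 152} (2000), 659--692.

\bibitem[Kin 1968]{Kin} J.F.C.~Kingman, {\em The ergodic theory of subadditive stochastic processes}, J. Roy. Statist. Soc. Ser. B {\bf 30} (1968), 499--510.

\bibitem[La 2013]{Lang} U.~Lang, {\em Injective hulls of certain discrete metric spaces and groups}, J. Topol. Anal. {\bf 5} (2013), 297--331.

\bibitem[Rag 1972]{Rag} M.S.~Raghunathan, ``Discrete subgroups of Lie groups'', Springer, New York, 1972.

\bibitem[Sha 2004]{Sha} Y.~Shalom, {\em Harmonic analysis, cohomology, and the large-scale geometry of amenable groups}, Acta Math. {\bf 192} (2004), 119--185.

\end{thebibliography}
\end{document}
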